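\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\B}{{\cal B}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{On The Optimal Bosonization Of Disordered Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{fer} the determinant $\det(z-H)$, which obstructs the averaging of Green functions over disorder, was written as a limit of bosonic integrals along an infinite extra dimension. We determine the best accuracy that a finite number $n$ of bosonic fields can reach, among all actions, gaussian or not, in which the $N\times N$ Hamiltonian $H$ enters linearly. For a unitary ensemble with an arbitrary weight we construct the optimal formula and compute its mean square error exactly, for all $n$ and $N$. For the semicircular weight this error is smaller, by a factor growing at least linearly in $n$, than that of every multiboson polynomial formula. For arbitrary disorder with spectrum in a given compact set, and $n$ up to order $N/\ln N$, we find the least error up to an absolute constant. At real energies we also find its exact asymptotics. It follows that the number of fields must in general grow with the logarithm of the volume.
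\end{abstract}

\section{Introduction}
The Green function of a particle in a random medium is a ratio of two gaussian integrals, and both of them depend on the disorder. To average it one must dispose of the denominator. Replicas \cite{rep} do so at the cost of an analytic continuation which is hard to justify \cite{zir}. Supersymmetry \cite{efe} needs anticommuting fields, and the Keldysh method \cite{kel} needs a time variable.

Ferrari \cite{fer} proposed to represent the inverse of the denominator, which is a determinant, by commuting fields. He used the Fermi--Bose duality of Slavnov \cite{sla}. The fields depend on a fictitious time $-T\le\tau\le T$, and the determinant is recovered for $T\to\infty$, with corrections of order $1/T$ for each eigenvalue. Faster schemes are known in lattice gauge theory. Slavnov obtained exponential convergence in the length of the extra dimension \cite{sla2}. The multiboson method of L\"uscher \cite{lus,bf,mon} uses $n$ fields and has an error exponentially small in $n$, so that $n$ of the order of the logarithm of the volume is sufficient \cite{bf}. To our knowledge, the optimization of these schemes has stayed within particular families of actions, and the best possible bosonic formula has not been identified.

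In this letter we optimize over all bosonic integrals in which the Hamiltonian $H$ is coupled linearly to $n$ fields. There are two main results.

The first concerns unitary ensembles of $N\times N$ matrices. The optimal formula is Eq.~(\ref{opt}) and its exact error is Eq.~(\ref{main1}). It consists of $n$ gaussian fields whose energies are integrated over a circle, and it involves no limit. It is exact for $n=N$, and no formula with fewer fields is exact. In a solvable ensemble we prove that it improves on all multiboson polynomial formulas by an unbounded factor, Eq.~(\ref{gain}).

The second concerns formulas which, like that of \cite{fer}, are meant to hold for every disorder distribution. Here we prove that the multiboson error cannot be reduced by more than a constant factor, Eq.~(\ref{main2}). At real energies it is asymptotically optimal including the constant, Eq.~(\ref{main3}).

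The closest lower bounds known to us come from quantum query complexity. Childs \cite{chi} and Augustino et al.\ \cite{aug} study superpositions of plane waves $e^{i\tr QA}$ with $Q$ of low rank. They show, among other things, that the determinant of a suitable real random matrix $A$ is orthogonal to all such waves with singular $Q$. This is the analogue of our statement that exactness requires $n\ge N$. Our subject is the size of the optimal error when the energy is separated from the spectrum and $n$ may be much smaller than $N$.

Section~\ref{sec:2} defines the admissible integrals and derives an identity obeyed by all of them. Section~\ref{sec:3} treats unitary ensembles and Section~\ref{sec:4} arbitrary disorder. Section~\ref{sec:5} discusses the scope of the results.

\section{The Averaging Problem With Finitely Many Bosons}\label{sec:2}
Let $H$ be a random hermitian $N\times N$ matrix, for instance a Hamiltonian on a lattice with $N$ sites. Its eigenvalues $\lambda_1,\dots,\lambda_N$ lie in a closed set $\Sigma\subset\mathbb R$, and $z\notin\Sigma$ is a fixed energy. The disorder average is denoted by $\av{\ }$. For $z=E+i\epsilon$ with $\epsilon>0$, and $d\phi=\prod_xd^2\phi_x/\pi$, the Green function is
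\begin{equation}
(z-H)^{-1}_{xy}=\det(z-H)\,I_{xy}(H),\qquad
I_{xy}=(-i)^{N+1}\!\int d\phi\,\phi_x\bar\phi_y\,e^{i\phi^\dagger(z-H)\phi}.
\end{equation}
The average can be taken under the integral sign if the determinant is replaced by an expression in which $H$ appears only linearly in the exponent:
\begin{equation}
F(H)=\int d\omega\,{\cal W}(\omega)\exp\Big\{\sum_{a=1}^n\psi_a(\omega)^\dagger H\phi_a(\omega)\Big\}.
\label{class}
\end{equation}
Here $\omega$ stands for any collection of commuting variables, continuous or discrete, and $\phi_a,\psi_a\in\mathbb C^N$. The complex weight ${\cal W}$ is independent of $H$ and otherwise arbitrary. It may contain interactions, nonlocal terms and insertions, and it may depend on $z$, on $N$ and on the law of the disorder. Fields which do not couple to $H$ are not counted.

We consider $F$ on the hermitian matrices with spectrum in $\Sigma$, and require the integral of the modulus in (\ref{class}) to be bounded on bounded sets of such matrices. Let $\B_n$ be the smallest linear space which contains these integrals and is closed under pointwise limits of sequences uniformly bounded on bounded sets. The limits allow for the removal of convergence factors. The action of \cite{fer}, discretized on $M$ time slices, has $n=2M$.

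The quality of $F$ is measured by the ratio
\begin{equation}
R(H)=F(H)/\det(z-H).
\end{equation}
Indeed, since $|(z-H)^{-1}_{xy}|\le1/\epsilon$,
\begin{equation}
\left|\av{F\,I_{xy}}-\av{(z-H)^{-1}_{xy}}\right|\le\epsilon^{-1}\av{|R-1|^2}^{1/2}.
\label{green}
\end{equation}
Products of Green functions are treated by inserting one factor $F$ for each of them.

The multiboson formulas are
\begin{equation}
F(H)=C/\det P(H),\qquad \deg P\le n,\qquad P\ne0\ \mbox{ on }\Sigma.
\label{mb}
\end{equation}
They belong to $\B_n$, because $1/\det(\zeta-H)$ is a convergent gaussian integral for nonreal $\zeta$, and a limit of such integrals for real $\zeta\notin\Sigma$. Conversely, any convergent gaussian integral with action $\sum_{a,b}\phi_a^\dagger(A_{ab}-B_{ab}H)\phi_b$, where $B$ has rank at most $n$, is of the form (\ref{mb}) with $P(x)=\det(A-Bx)$.

Our lower bounds on $\B_n$ follow from one property. The Haar average $\bar F(H)=\int_{U(N)}dU\,F(UHU^\dagger)$ is a symmetric function of the eigenvalues. Let $X=(x_0,\dots,x_N)$ be a list of $N+1$ points of $\Sigma$, not necessarily distinct, and let $X_i$ be the list with $x_i$ deleted. {\it For every $F\in\B_n$ there is a polynomial $\pi_X$ such that}
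\begin{equation}
\bar F(X_i)=\pi_X(x_i)\quad(i=0,\dots,N),\qquad\deg\pi_X\le n.
\label{del}
\end{equation}
For the formulas (\ref{mb}) this is evident, since deleting $x_i$ multiplies $1/\prod_lP(x_l)$ by $P(x_i)$.

To prove it in general, note that (\ref{del}) places the vector $(\bar F(X_i))_i$ in a fixed linear subspace of $\mathbb C^{N+1}$. By Fubini's theorem and dominated convergence, this property survives the integrals and limits which define $\B_n$. It is therefore enough to treat $F=e^{\tr QH}$, where $Q=\sum_a\phi_a\psi_a^\dagger$ has rank at most $n$. The character expansion \cite{iz}, valid for all complex $Q$, is
\begin{equation}
\int dU\,e^{\tr QUHU^\dagger}=\sum_\kappa c_\kappa\,s_\kappa(Q)\,s_\kappa(H).
\end{equation}
Here $\kappa$ runs over partitions with at most $N$ rows, $s_\kappa$ is the Schur polynomial of the eigenvalues, and $c_\kappa$ depends only on $\kappa$ and $N$. Since $Q$ has at most $n$ nonzero eigenvalues, only partitions with at most $n$ rows contribute. For these the Jacobi--Trudi formula \cite{mac} gives
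\begin{equation}
s_\kappa=\det[h_{\kappa_a-a+b}]_{a,b=1}^n,\qquad
\sum_kh_k(H)\,t^k=\frac1{\det(1-tH)}.
\label{jt}
\end{equation}
The generating function shows that $h_k(X_i)=h_k(X)-x_ih_{k-1}(X)$. Hence $s_\kappa(X_i)$ is an $n\times n$ determinant with entries affine in $x_i$, whose coefficients depend only on $X$. This proves (\ref{del}).

\section{The Optimal Bosonization Formula}\label{sec:3}
Let $\nu$ be a probability measure on $\Sigma$ with finite moments and infinite support. In the unitary ensemble with weight $\nu$, the law of $H$ is invariant under conjugation by $U(N)$ and the eigenvalues are distributed as
\begin{equation}
{\rm const}\cdot\Delta(\lambda)^2\prod_\alpha d\nu(\lambda_\alpha),\qquad
\Delta(\lambda)=\prod_{\alpha<\beta}(\lambda_\beta-\lambda_\alpha).
\end{equation}
Define the positive numbers $d_j$ by
\begin{equation}
d_j^2=\min_{\deg r<j}\int\Big|\frac1{z-x}-r(x)\Big|^2d\nu(x),
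\end{equation}
where $r$ is a complex polynomial, and $r=0$ for $j=0$. Let $q_0,q_1,\dots$ be the monic orthogonal polynomials of the measure $d\nu'=d\nu/|z-x|^2$.

We shall prove the following. {\it For $0\le n<N$,}
\begin{equation}
\min_{F\in\B_n}\av{|R-1|^2}^{1/2}=\frac{d_N}{d_{N-n-1}}.
\label{main1}
\end{equation}
{\it The minimum is attained by}
\begin{equation}
F_*(H)=\frac1{n!}\oint\prod_{a=1}^n\frac{d\zeta_a}{2\pi i\,\zeta_a^N}\,W(\zeta)
\int\prod_{a=1}^nd\phi_a\,\exp\Big\{-\sum_{a=1}^n\phi_a^\dagger\Big(1-\frac H{\zeta_a}\Big)\phi_a\Big\},
\label{opt}
\end{equation}
{\it where the contours are circles $|\zeta_a|={\rm const}>\|H\|$ and}
\begin{equation}
W(\zeta)=\prod_{1\le a<b\le n}(\zeta_a-\zeta_b)\;\det\big[q_{N-n-1+b}(\zeta_a)\big]_{a,b=1}^{n+1},\qquad\zeta_{n+1}=z.
\label{weight}
\end{equation}
{\it For $n=N$ one has $F_*(H)=\det(z-H)$ identically.}

We first check that $F_*\in\B_n$. If $\Sigma$ is bounded, one circle serves for all $H$ and (\ref{opt}) converges absolutely and uniformly. It is then of the form (\ref{class}), and it commutes with the disorder average. For general $\Sigma$, the $\phi_a$ integral gives $\sum_kh_k(H)\zeta_a^{-k}$. Since $W$ is a polynomial, $F_*$ is a finite linear combination of products $h_{k_1}\cdots h_{k_n}$. Each factor is an integral over a compact set:
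\begin{equation}
h_k(H)=\frac1{k!}\int d\phi\,e^{-\phi^\dagger\phi}(\phi^\dagger H\phi)^k
={\rm const}\int_{\|\phi\|=1}\!\!d\phi\oint\frac{dt}{t^{k+1}}\,e^{t\phi^\dagger H\phi}.
\end{equation}
So $F_*$ is again of the form (\ref{class}).

For the lower bound we use Slater determinants, as is customary in the study of characteristic polynomials \cite{bds}. For $0\le j\le N$ let $D_j(\lambda)$ be the $N\times N$ determinant $\det[q_l(\lambda_\alpha)]$ in which $l$ runs over $0,\dots,N$ with $j$ omitted. Put $\gamma_l=\int q_l^2d\nu'$. The $D_j$ are real and mutually orthogonal in $L^2(\nu'^{\otimes N})$, with $\|D_j\|^2=N!\,\gamma_0\cdots\gamma_N/\gamma_j$. The product $\Delta(\lambda)\det(z-H)$ is the Vandermonde determinant of $(\lambda_1,\dots,\lambda_N,z)$. Writing it in the basis $q_l$ and expanding along the last row gives
\begin{equation}
\Delta\det(z-H)=\sum_{j=0}^N(-1)^{N+j}q_j(z)D_j.
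\label{slater}
\end{equation}

Let $F\in\B_n$ have a finite error. By unitary invariance and Jensen's inequality,
\begin{equation}
\av{|R-1|^2}\ge\frac{\|\Delta\bar F-\Delta\det(z-H)\|^2}{\|\Delta\det(z-H)\|^2},
\label{jensen}
\end{equation}
with equality if $F=\bar F$. The norms are those of $L^2(\nu'^{\otimes N})$. In particular, $\Delta\bar F$ is square integrable.

We claim that $\Delta\bar F$ is orthogonal to $D_j$ for $j\le N-n-1$. For such $j$ the polynomial $q_j\pi_X$ has degree at most $N-1$. Thus the matrix with rows $(q_j(x_i)\pi_X(x_i),1,x_i,\dots,x_i^{N-1})$, $i=0,\dots,N$, is singular. Expanding along its first column and using (\ref{del}),
\begin{equation}
\sum_{i=0}^N(-1)^iq_j(x_i)\,\Delta(X_i)\bar F(X_i)=0.
\end{equation}
Multiply by $\Delta(X)=\sum_l(-1)^lq_l(x_0)D_l(X_0)$ and integrate with $\nu'^{\otimes(N+1)}$. By antisymmetry the $N+1$ terms give equal contributions. The term $i=0$ gives $(-1)^j\gamma_j\int\Delta\bar FD_j\,d\nu'^{\otimes N}$, which must therefore vanish, as claimed.

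Bessel's inequality, (\ref{slater}) and (\ref{jensen}) now give
\begin{equation}
\av{|R-1|^2}\ge\frac{S_{N-n-1}}{S_N},\qquad S_j=\sum_{l=0}^j\frac{|q_l(z)|^2}{\gamma_l}.
\label{bessel}
\end{equation}
By the Cauchy--Schwarz inequality, $1/S_j$ is the minimum of $\int|p|^2d\nu'$ over polynomials with $\deg p\le j$ and $p(z)=1$. These are the polynomials $p=1-(z-x)r$ with $\deg r<j$. Hence $1/S_j=d_j^2$, and the lower bound in (\ref{main1}) follows.

Equality holds in (\ref{bessel}) for $F_*$ once we show that
\begin{equation}
\Delta F_*=\sum_{j=N-n}^N(-1)^{N+j}q_j(z)D_j.
\label{proj}
\end{equation}
We use the Cauchy--Vandermonde identity
\begin{equation}
\det\Big[1,\lambda_\alpha,\dots,\lambda_\alpha^{N-n-1},\frac1{\zeta_1-\lambda_\alpha},\dots,\frac1{\zeta_n-\lambda_\alpha}\Big]_{\alpha=1}^N
=\frac{\Delta(\lambda)\prod_{a<b}(\zeta_a-\zeta_b)}{\prod_a\det(\zeta_a-H)}.
\label{cv}
\end{equation}
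For $j\ge N-n$ the first $N-n$ columns of $D_j$ can be replaced by monomials. In each remaining column insert $q_l(\lambda)=\oint\frac{d\zeta}{2\pi i}\,q_l(\zeta)/(\zeta-\lambda)$. Applying (\ref{cv}) and antisymmetrizing in the $\zeta_a$, we find
\begin{equation}
\frac{D_j}\Delta=\frac1{n!}\oint\prod_{a=1}^n\frac{d\zeta_a}{2\pi i\det(\zeta_a-H)}\,
\prod_{a<b}(\zeta_a-\zeta_b)\,\det[q_l(\zeta_a)],
\end{equation}
where $l$ runs over $N-n,\dots,N$ with $j$ omitted. The sum in (\ref{proj}) is then the expansion of the determinant in (\ref{weight}) along its last row. This proves (\ref{proj}), and with it (\ref{main1}). For $n=N$ the sums (\ref{proj}) and (\ref{slater}) coincide, which proves the last assertion.

Let us evaluate (\ref{main1}) in two cases. For $z\notin[-1,1]$ write
\begin{equation}
z=\tfrac12(\xi+\xi^{-1}),\qquad|\xi|<1,\qquad\rho=1/|\xi|.
\end{equation}
If $z=E+i\epsilon$ with $|E|<1$, then $\ln\rho\sim\epsilon/\sqrt{1-E^2}$ for $\epsilon\to0^+$.

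The first case is $d\nu=\frac2\pi\sqrt{1-x^2}\,dx$ on $\Sigma=[-1,1]$. The Chebyshev polynomials $U_k$ are orthonormal and $1/(z-x)=2\sum_k\xi^{k+1}U_k(x)$. Thus $d_j$ is proportional to $\rho^{-j}$, and
\begin{equation}
\min_{F\in\B_n}\av{|R-1|^2}^{1/2}=\rho^{-(n+1)}\qquad\mbox{for all }N>n.
\label{semi}
\end{equation}
The error is independent of the volume. At fixed $n<N$ it tends to $1$, the error of $F=0$, when $z$ approaches the band.

The second case is the gaussian unitary ensemble, $d\nu\propto e^{-2Nx^2}dx$. Here (\ref{semi}) holds in the limit $N\to\infty$ at fixed $n$ and nonreal $z$. To see this, let $C_k$ be the coefficients of $1/(z-x)$ in the orthonormal Hermite basis, so that $d_j^2=\sum_{k\ge j}|C_k|^2$. For $k\ge1$ they obey $zC_k=a_{k+1}C_{k+1}+a_kC_{k-1}$ with $a_k=\sqrt{k/4N}$. Hence, for $j\ge1$, the vector $(C_j,C_{j+1},\dots)$ is a nonzero multiple of $v=(z-J)^{-1}(1,0,\dots)$, where $J$ is the Jacobi matrix with zero diagonal and off-diagonal entries $a_{j+1},a_{j+2},\dots$. This matrix is essentially self-adjoint by Carleman's criterion. When $N\to\infty$ with $j-N$ fixed, each of these entries tends to $1/2$. Convergence on finitely supported vectors implies strong resolvent convergence, so $v\to(2\xi^{k+1})_{k\ge0}$ in $\ell^2$. Therefore $d_{j+1}^2/d_j^2=1-|v_0|^2/\|v\|^2\to\rho^{-2}$, as required.

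We now compare $F_*$ with the multiboson method. {\it In the ensemble of Eq.~(\ref{semi}), for $n<N$, every formula of the form (\ref{mb}) has}
\begin{equation}
\av{|R-1|^2}\ge1-e^{-1/\Lambda},\qquad\Lambda=\sum_{k=1}^{n+1}\frac{\rho^{2k}}k.
\label{gain}
\end{equation}
For large $n$ at fixed $z$ the right hand side is asymptotic to $(n+1)(1-\rho^{-2})\rho^{-2(n+1)}$. It exceeds the mean square error of $F_*$ by a factor proportional to $n$, whatever the choice of $P$.

For the proof put $\lambda_\alpha=\cos\theta_\alpha$. By Weyl's integration formula, the $e^{\pm i\theta_\alpha}$ are distributed as the eigenvalues of a Haar random $g\in USp(2N)$, and $\det(z-H)=(2\xi)^{-N}\det(1-\xi g)$. Treating the roots of $P$ in the same way, we get
\begin{equation}
R=C'Y,\qquad Y=\prod_{a=0}^n\det(1-\xi_ag)^{-1},\qquad\xi_0=\xi,\quad|\xi_a|<1,
\end{equation}
where some $\xi_a$ vanish if $\deg P<n$. For at most $2N$ factors with $|u_a|<1$,
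\begin{equation}
\Big\langle\prod_a\det(1-u_ag)^{-1}\Big\rangle=\prod_{a<b}(1-u_au_b)^{-1}.
\label{little}
\end{equation}
This follows from the Cauchy and Littlewood identities \cite{mac}, since for $\kappa$ with at most $2N$ rows $\av{s_\kappa(g)}$ is $1$ if all columns have even length and $0$ otherwise \cite[Eq.~(87)]{bg}. As $2(n+1)\le2N$, Eq.~(\ref{little}) applies both to $Y$ and to $|Y|^2$. Minimizing over $C'$,
\begin{equation}
\av{|R-1|^2}\ge1-\frac{|\av Y|^2}{\av{|Y|^2}}=1-\prod_{a,b=0}^n(1-\xi_a\bar\xi_b).
\label{var}
\end{equation}

We need two facts on orthogonal polynomials on the circle \cite[Sect.~1.7 and Ch.~6]{sim}. First, $\Phi_{n+1}(u)=\prod_a(u-\xi_a)$ is generated from $\Phi_0=1$ by the Szeg\H o recursion $\Phi_{k+1}=u\Phi_k-\bar\alpha_k\Phi_k^*$ with $|\alpha_k|<1$. Here $\Phi_k^*(u)=u^k\overline{\Phi_k(1/\bar u)}$, and $|\Phi_k/\Phi_k^*|\le1$ in the unit disk. Second, the strong Szeg\H o theorem for the weight $|\Phi_{n+1}|^{-2}$ states that
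\begin{equation}
\prod_{a,b=0}^n(1-\xi_a\bar\xi_b)=\prod_{k=1}^{n+1}(1-|\alpha_{k-1}|^2)^k.
\label{szego}
\end{equation}
The numbers $b_k=\Phi_k(\xi)/\Phi_k^*(\xi)$ satisfy $b_0=1$, $b_{n+1}=0$ and $b_{k+1}=(\xi b_k-\bar\alpha_k)/(1-\alpha_k\xi b_k)$. The triangle inequality for the pseudohyperbolic distance $|u-v|/|1-\bar vu|$ gives $|\xi b_k|\le|b_{k+1}|+|\alpha_k|$. Iterating and applying the Cauchy--Schwarz inequality,
\begin{equation}
1\le\sum_{k=1}^{n+1}\rho^k|\alpha_{k-1}|\le\Big(\Lambda\sum_{k=1}^{n+1}k|\alpha_{k-1}|^2\Big)^{1/2}.
\end{equation}
So (\ref{szego}) is at most $e^{-1/\Lambda}$, and (\ref{var}) yields (\ref{gain}).

\section{The Case Of Arbitrary Disorder}\label{sec:4}
Suppose now that we know only an infinite compact set $\Sigma$ containing the spectrum. It may have gaps, and $z$ may lie in one of them. The least error which one formula can guarantee for all disorder distributions is
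\begin{equation}
\delta_n=\inf_{F\in\B_n}\ \sup_H|R(H)-1|,
\end{equation}
where $H$ runs over the hermitian matrices with spectrum in $\Sigma$. Let
\begin{equation}
\eta=\min\Big\{\max_\Sigma|p|\ :\ \deg p\le n+1,\ p(z)=1\Big\},\qquad0<\eta\le1.
\label{eta}
\end{equation}
{\it If $(2n+5)(4\ln N+2)\le N$, then}
\begin{equation}
\frac{N\eta}{18+N\eta}\le\delta_n\le\min(1,2N\eta).
\label{main2}
\end{equation}
{\it If $z$ is real, $N\to\infty$ and $n=o(N^{1/3})$, then, uniformly in $\Sigma$ and $z$,}
\begin{equation}
\delta_n=(1+o(1))\tanh(N\eta).
\label{main3}
\end{equation}

The upper bounds come from the known construction \cite{lus,bf}. Take the optimal $p$ in (\ref{eta}) and define $P$ by $(z-x)P(x)=1-p(x)$. If $\eta<1$, formula (\ref{mb}) gives $R=C\prod_\alpha(1-p(\lambda_\alpha))^{-1}$. For $C=1$ and $N\eta\le1/2$ we get $|R-1|\le(1-\eta)^{-N}-1\le2N\eta$, while $F=0$ always has error $1$. For real $z$ one can take $p$ real. Then $R/C$ lies between $(1+\eta)^{-N}$ and $(1-\eta)^{-N}$, and a suitable $C$ gives
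\begin{equation}
\delta_n\le\tanh(N\operatorname{artanh}\eta).
\label{up}
\end{equation}

The lower bounds start from the dual form of (\ref{eta}). Polynomial inapproximability is a familiar source of lower bounds for matrix computations, see \cite{dem}. There are distinct points $y_1,\dots,y_s\in\Sigma$, with $s\le2n+5$, and complex numbers $w_i$ such that
\begin{equation}
\sum_i|w_i|\le1,\qquad\sum_iw_i\,p(y_i)=\eta\,p(z)\quad\mbox{for }\deg p\le n+1.
\label{dual}
\end{equation}
Indeed, $\eta(1,z,\dots,z^{n+1})$ lies in the convex hull of the vectors $c(1,y,\dots,y^{n+1})$ with $|c|=1$ and $y\in\Sigma$. Otherwise a separating functional would give a polynomial with $\eta|p(z)|>\max_\Sigma|p|$. Carath\'eodory's theorem in real dimension $2n+4$ bounds $s$. Taking $p=1$ shows that $\sum_iw_i=\eta$. For real $z$ we replace the $w_i$ by their real parts.

Let $F\in\B_n$ have uniform error $\delta<\infty$. The ratio $\bar R=\bar F/\det(z-H)$ also satisfies $|\bar R-1|\le\delta$. By (\ref{del}),
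\begin{equation}
\bar R(X_i)=\frac{(z-x_i)\,\pi_X(x_i)}{\prod_l(z-x_l)}.
\label{delr}
\end{equation}
The numerator is the value at $x_i$ of a polynomial of degree at most $n+1$ which vanishes at $z$. The weights (\ref{dual}) annihilate every such polynomial.

To exploit this we describe spectra by multiplicities. Fix $y_0\in\Sigma$ and write $|k|=\sum_ik_i$ for $k\in\mathbb Z^s$. If all $k_i\ge0$ and $|k|\le N$, let $f(k)$ be the value of $\bar R-1$ on the spectrum made of $k_i$ copies of each $y_i$ and $N-|k|$ further copies of $y_0$. For other $k$ put $f(k)=0$. Thus $|f|\le\delta$ everywhere. Call $k$ {\it good} if all $k_i\ge1$ and $|k|\le N+1$. For good $k$, apply (\ref{dual}) and (\ref{delr}) to the list $X$ with $k_i$ copies of each $y_i$ and $N+1-|k|$ further copies of $y_0$. With $e_i$ the unit vectors of $\mathbb Z^s$, this gives
\begin{equation}
\sum_iw_i\,[1+f(k-e_i)]=0.
\label{lattice}
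\end{equation}
In particular, $k=(1,\dots,1)$ shows that $\eta\le\delta$.

The factor $N$ is gained by integrating (\ref{lattice}) over a region of size $N$. Fix integers $M_i$ and put $k_i=M_i-\ell_i$, where the $\ell_i$ are independent Poisson variables with means $t_i\ge0$. Define $B(t)=1+\mathbb E f(k)$. This function is smooth, $|B-1|\le\delta$, and $\partial B/\partial t_i=\mathbb E[f(k-e_i)-f(k)]$. Consequently $\sum_iw_i\,\partial B/\partial t_i+\eta B$ is the expectation of the left hand side of (\ref{lattice}). The latter vanishes for good $k$ and has modulus at most $\eta+\delta\le2\delta$ otherwise. Hence
\begin{equation}
\Big|\sum_iw_i\frac{\partial B}{\partial t_i}+\eta B\Big|\le2\delta\beta,
\label{transport}
\end{equation}
where $\beta$ is any upper bound on the probability that $k$ is not good.

To prove (\ref{main2}), let $u=u_1+iu_2$ run over the disk $|u|\le L=N/8$ and choose
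\begin{equation}
t_i=L|w_i|+{\rm Re}(\bar uw_i),\qquad M_i=\lceil4L|w_i|+2\ln N\rceil.
\end{equation}
Then $0\le t_i\le2L|w_i|$ and $\sum_iM_i\le N/2+s(2\ln N+1)\le N$. So $k$ is good unless $\ell_i\ge M_i$ for some $i$. By Markov's inequality each of these events has probability at most $e^{(e-1)t_i-M_i}\le N^{-2}$, and we may take $\beta=1/N$. The sum in (\ref{transport}) equals $(\partial_{u_1}+i\partial_{u_2})(B-1)$. By the divergence theorem its mean over the disk has modulus at most $2\delta/L$. The mean of $\eta B$ has real part at least $\eta(1-\delta)$. Therefore
\begin{equation}
\eta(1-\delta)\le\frac{2\delta}L+\frac{2\delta}N=\frac{18\,\delta}N,
\end{equation}
which is the lower bound in (\ref{main2}).

To prove (\ref{main3}), split the real weights into positive and negative parts, $w_i=w_i^+-w_i^-$. By (\ref{dual}), $\sum_iw_i^\pm\le(1+\eta)/2$. Put $\Gamma=N^{2/3}$ and $L=2[N-s(3\Gamma+1)]/(1+\eta)$, so that $L=(1-o(1))\,2N/(1+\eta)$. For $0\le u\le1$ choose
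\begin{equation}
t_i=L\,[uw_i^++(1-u)w_i^-],\qquad M_i=\lceil L|w_i|+2\Gamma\rceil.
\end{equation}
If $|\ell_i-t_i|\le\Gamma$ for all $i$, then $k_i\ge\Gamma$ and $|k|\le L(1+\eta)/2+s(3\Gamma+1)=N$, so $k$ is good. Since $t_i\le N$, the Poisson tail bound $\mathbb P(|\ell_i-t_i|>\Gamma)\le2\exp\{-\Gamma^2/[2(t_i+\Gamma)]\}$ allows us to take $\beta=2s\,e^{-N^{1/3}/4}$.

Along this path (\ref{transport}) reads $|dB/du+L\eta B|\le2L\beta\delta$. Integration from $u=0$ to $u=1$ gives $1-\delta\le e^{-L\eta}(1+\delta)+2L\beta\delta$, and hence
\begin{equation}
\delta_n\ge\frac{\tanh(L\eta/2)}{1+2L\beta},\qquad L\beta\to0.
\label{low}
\end{equation}
If $\eta\le N^{-1/2}$, the arguments of $\tanh$ in (\ref{up}) and (\ref{low}) are both $(1+o(1))N\eta$, and (\ref{main3}) follows from the concavity of $\tanh$. If $\eta>N^{-1/2}$, both $\tanh(N\eta)$ and the bound (\ref{low}) tend to $1$, while $\delta_n\le1$. This completes the proof.

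As an example take $\Sigma=[-1,1]$. Bernstein's inequality $|p(z)|\le\rho^{\deg p}\max_\Sigma|p|$ and the Chebyshev polynomial $p=T_{n+1}/T_{n+1}(z)$ give
\begin{equation}
\rho^{-(n+1)}\le\eta\le1/\sinh[(n+1)\ln\rho].
\end{equation}
In the range of validity of (\ref{main2}), an accuracy $\delta\le1/2$ therefore requires $(n+1)\ln\rho\ge\ln[N/(36\delta)]$, and it is reached as soon as $(n+1)\ln\rho\ge\ln(5N/\delta)$. Inside the band, for small $\epsilon$ and large $N/\delta$, the necessary and sufficient number of fields is thus
\begin{equation}
n\sim\frac{\sqrt{1-E^2}}\epsilon\,\ln\frac N\delta.
\end{equation}
Outside that range, (\ref{semi}) still gives $\delta_n\ge\rho^{-(n+1)}$ for every $n<N$, and (\ref{opt}) gives $\delta_N=0$.

\section{Conclusions}\label{sec:5}
For a system with $N$ states, the infinite extra dimension of \cite{fer} can be replaced by $N$ bosonic fields with no error and no limit. With fewer fields an error is unavoidable, and we have determined it. In a unitary ensemble it is given exactly by (\ref{main1}) and is attained by the explicit integral (\ref{opt}), which can be strictly more accurate than any formula of the form (\ref{mb}). For arbitrary disorder, within the ranges stated in Section~\ref{sec:4}, neither interactions nor nonlocal weights improve on the multiboson method by more than a constant factor. In both settings Eq.~(\ref{green}) converts the error into a bound for the averaged Green function.

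The lower bounds concern representations of the determinant with $H$ linear in the action. They do not apply to methods which avoid the determinant \cite{kel} or correct it by a Metropolis step \cite{bf}. Nor do they exclude dualities built on the geometry of a particular lattice \cite{che}. For a formula which is independent of the choice of basis, however, $F=\bar F$, and the bounds of Section~\ref{sec:4} hold even if accuracy is demanded only for diagonal $H$. The weight (\ref{weight}) is complex, and we make no claim about its efficiency in simulations.

It remains open to find the analogue of (\ref{main3}) at complex energy. It would also be interesting to know the optimal basis-independent formula for the Anderson model. The contrast between (\ref{semi}) and (\ref{main2}) suggests that the volume dependence of its error reflects the rigidity of the spectrum.

\end{document}
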